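\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Eg}[Th]{Example}

\title{Weighted Bruhat Chains for Key Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dimension of a type $A$ Demazure module is a polynomial with nonnegative coefficients in the numbers of zeros inserted among the parts of its composition.
This extends a positivity theorem of Fomin and Kirillov to all key polynomials and all positions.
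The same method proves the Ehrhart positivity conjecture of Alexandersson and Alhajjar for partitions with at most three rows.
\end{abstract}

\maketitle

\section{Introduction}

To each composition $\alpha\in\ZZ_{\geq0}^n$ is attached a Demazure module of $GL_n$, whose character is the key polynomial $\kappa_\alpha(x)$ \cite{Dem74,LS90}.
It can be computed with the operators
$$\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}},$$
where $s_i$ interchanges $x_i$ and $x_{i+1}$.
One starts from $\kappa_\lambda=x^\lambda$ for weakly decreasing $\lambda$, and applies the rule
\begin{equation}\label{eq:key}
\pi_i\kappa_\alpha=\kappa_{s_i\alpha}\qquad\text{whenever }\alpha_i\geq\alpha_{i+1}.
\end{equation}
We are interested in the dimension $\kappa_\alpha(\one)$, the value at $x_1=x_2=\cdots=1$.

When $\alpha$ is weakly increasing, $\kappa_\alpha$ is a Schur polynomial, and its dimension has two product formulas.
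Weyl's formula is a polynomial with nonnegative coefficients in the gaps between the parts of $\alpha$.
The hook-content formula is a polynomial with nonnegative coefficients in the number of zeros put in front of $\alpha$.
A general key polynomial has no product formula, and the problem is whether these two kinds of positivity survive.

For the gaps, a positive answer was conjectured by Alexandersson and Alhajjar \cite[Conjecture 10]{AA19}.
Namely, for a fixed permutation $w$, the dimension $\kappa_{w\lambda}(\one)$ should be a polynomial with nonnegative coefficients in the differences $\lambda_i-\lambda_{i+1}$.
In particular, the Ehrhart polynomial $N\mapsto\kappa_{N\alpha}(\one)$ should have nonnegative coefficients.
Ferroni, Morales and Panova \cite{FMP} proved positivity for order polynomials of skew shapes.
Building on this, Jochemko and Menon \cite{JM} treated marked order polytopes, and obtained the conjecture for $312$-avoiding $w$, where $\kappa_{w\lambda}$ is a flagged Schur polynomial.

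For the zeros, the model result concerns Schubert polynomials $\fS_w$.
From Macdonald's reduced word identity \cite{Mac91}, Fomin and Kirillov \cite{FK97} derived
\begin{equation}\label{eq:FK}
\fS_{1^k\times w}(\one)=\frac1{d!}\sum_{(i_1,\ldots,i_d)}(k+i_1)\cdots(k+i_d),
\end{equation}
where the sum is over the reduced words of $w$.
Schubert polynomials are sums of key polynomials, but \eqref{eq:FK} gives no information about the individual summands.
It also shifts all the variables together, which corresponds to inserting zeros only at the front.
Zeros in arbitrary positions can be handled when $\alpha$ is weakly decreasing, since we are then counting flagged tableaux and are in the setting of \cite{JM}.
To our knowledge, the question for general $\alpha$ has been open even for zeros at the front, although we have not seen it stated as a conjecture.

In this paper we settle the problem for the zeros in full.
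For every $\alpha\in\ZZ_{\geq0}^n$, we prove that
$$\kappa_{(0^{k_1},\alpha_1,0^{k_2},\alpha_2,\ldots,0^{k_n},\alpha_n)}(\one)$$
is a polynomial in $k_1,\ldots,k_n$ with nonnegative coefficients.
We do so by giving a subtraction-free formula in the style of \eqref{eq:FK} (Theorem \ref{thm:main}).
For the gaps our result is partial.
We prove the Alexandersson--Alhajjar conjecture for all permutations when $\lambda$ has at most three rows (Theorem \ref{thm:three}), and we do not prove it in general.

Our approach has three steps.
First, we write the dimension as a pairing between $\kappa_\alpha$ and a product $\prod_t(1-y_t)^{-m_t}$, so that the $k_i$ appear only in the exponents.
Second, Lascoux's Cauchy identity \cite{La03,FL09} shows that $\kappa_\alpha$ pairs nonnegatively with every Schubert polynomial.
Third, we expand the product into Schubert polynomials by means of a differential equation.
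The operator in this equation is a variant of the one studied by Gaetz and Gao \cite{GG20a,GG20b}.
The idea of extracting such identities by differentiating Schubert polynomials comes from Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW20}.
Weighted Bruhat chains were used earlier by Postnikov and Stanley \cite{PS09} to compute the top degree part of $\kappa_{w\lambda}(\one)$ as a polynomial in $\lambda$.

We mention two further questions.
Identity \eqref{eq:FK} has a $q$-analogue \cite{FK97}, and we do not know one for Theorem \ref{thm:main}.
Key polynomials are also defined for $\alpha\in\ZZ^n$, and one may ask whether positivity persists when $\alpha$ has entries of both signs.

Sections \ref{subsec:weights} and \ref{subsec:main} define the chains and state the main theorem, and section \ref{subsec:three} states the three-row theorem.
In section \ref{subsec:prep} we reduce the main theorem to the expansion of the product, which is carried out in section \ref{sec:expand}.
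The three-row theorem is proved in section \ref{sec:three}.

\section{Bruhat chain model}

\subsection{The weights}\label{subsec:weights}

Fix $n\geq1$.
Let $S^{(n)}$ be the set of permutations $u\in S_\infty$ with $u(n+1)<u(n+2)<\cdots$, and let $t_{pq}$ be the transposition of $p<q$.
Recall that $ut_{pq}$ covers $u$ in the Bruhat order, written $u\lessdot ut_{pq}$, if $u(p)<u(q)$ and no position between $p$ and $q$ carries a value between $u(p)$ and $u(q)$.
The entries between these positions are therefore either \emph{low} or \emph{high}, and we count them by
$$\lo=\#\{r: p<r<q,\ u(r)<u(p)\},\qquad \hi=\#\{r: p<r<q,\ u(r)>u(q)\}.$$
Suppose that $u\in S^{(n)}$ and $p\leq n$.
Then $ut_{pq}\in S^{(n)}$.
A position $r$ with $n<r<q$ has $u(r)<u(q)$ and so is not high.
Hence
\begin{equation}\label{eq:hi}
\hi\leq\min(q-1,n)-p.
\end{equation}

A \emph{chain} of length $d$ is a sequence
$$C:\quad e=u_0\lessdot u_1\lessdot\cdots\lessdot u_d,\qquad u_i=u_{i-1}t_{p_iq_i},\quad p_i\leq n.$$
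There are finitely many chains of each length.
We write $\ell(C)=d$ and $u(C)=u_d$.

Given $m=(m_1,\ldots,m_n)$, put $m_t=0$ for $t>n$ and give the cover $u\lessdot ut_{pq}$ the weight
\begin{equation}\label{eq:wt}
m_p-m_q+\lo-\hi.
\end{equation}
The product of the weights of the covers in $C$ is denoted by $\wt_m(C)$.

The case needed for the main theorem is
\begin{equation}\label{eq:J}
J_i=k_1+\cdots+k_i+i,\qquad m_t=J_{n+1-t},
\end{equation}
and we then write $\wt(C)$ for $\wt_m(C)$.
Since $\lo+\hi=q-p-1$, the weight \eqref{eq:wt} becomes
\begin{equation}\label{eq:wtk}
\begin{cases}
k_{n+2-q}+\cdots+k_{n+1-p}+1+2\lo & \text{if } q\leq n,\\
k_1+\cdots+k_{n+1-p}+1+(n-p-\hi)+\lo & \text{if } q>n.
\end{cases}
\end{equation}
By \eqref{eq:hi}, both expressions lie in $\ZZ_{\geq0}[k_1,\ldots,k_n]$.

\subsection{Main theorem}\label{subsec:main}

The \emph{Demazure atoms} are defined by $A_\lambda=x^\lambda$ for weakly decreasing $\lambda$, and $A_{s_i\alpha}=(\pi_i-1)A_\alpha$ for $\alpha_i>\alpha_{i+1}$.
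The keys $\kappa_\alpha$ and the atoms $A_\alpha$ with $\alpha\in\ZZ_{\geq0}^n$ form two bases of the polynomial ring in $n$ variables.
The Schubert polynomials $\fS_u$ with $u\in S^{(n)}$ form a third.

By results of Lascoux and Sch\"utzenberger, each Schubert polynomial is a nonnegative integer combination of keys \cite{LS89,RS95}, and each key is a sum of atoms \cite{LS90}.
Let $\bar\alpha=(\alpha_n,\ldots,\alpha_1)$, and set
$$c_\alpha(u)=\text{the coefficient of $A_{\bar\alpha}$ in $\fS_u$}\ \in\ZZ_{\geq0}.$$
For $k\in\ZZ_{\geq0}^n$, write
$$\alpha^{(k)}=(0^{k_1},\alpha_1,0^{k_2},\alpha_2,\ldots,0^{k_n},\alpha_n).$$
In this composition $\alpha_i$ sits at the position $J_i$ of \eqref{eq:J}.

\begin{Th}\label{thm:main}
Let $\alpha\in\ZZ_{\geq0}^n$ and $d=\alpha_1+\cdots+\alpha_n$.
For all $k\in\ZZ_{\geq0}^n$,
$$\kappa_{\alpha^{(k)}}(\one)=\frac1{d!}\sum_{\ell(C)=d}c_\alpha(u(C))\,\wt(C).$$
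In particular, $d!\,\kappa_{\alpha^{(k)}}(\one)$ is a polynomial in $k_1,\ldots,k_n$ with nonnegative integer coefficients.
\end{Th}

\begin{Eg}
Take $n=2$ and $\alpha=(1,2)$.
The Schubert polynomials of degree $3$ in two variables are
$$\fS_{4123}=A_{30},\quad \fS_{321}=A_{21},\quad \fS_{2413}=A_{21}+A_{12},\quad \fS_{15234}=A_{30}+A_{03}.$$
So $c_\alpha(u)$ is $1$ for $u=321$ and $u=2413$, and is $0$ for the other two.
Seven chains contribute:
$$\begin{array}{ll}\hline
\text{chain} & \text{weight}\\\hline
e\lessdot213\lessdot312\lessdot321 & (k_2+1)(k_1+k_2+3)(k_1+1)\\
e\lessdot132\lessdot312\lessdot321 & (k_1+1)(k_2+1)(k_1+1)\\
e\lessdot213\lessdot231\lessdot321 & (k_2+1)(k_1+1)(k_2+1)\\
e\lessdot132\lessdot231\lessdot321 & (k_1+1)(k_1+k_2+1)(k_2+1)\\
e\lessdot213\lessdot231\lessdot2413 & (k_2+1)(k_1+1)(k_1+2)\\
e\lessdot132\lessdot231\lessdot2413 & (k_1+1)(k_1+k_2+1)(k_1+2)\\
e\lessdot132\lessdot1423\lessdot2413 & (k_1+1)(k_1+2)(k_1+k_2+1)\\\hline
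\end{array}$$
Adding the weights, we find
$$\kappa_{(0^{k_1},1,0^{k_2},2)}(\one)=\tfrac16(k_1+1)\big(2k_1^2+6k_1k_2+3k_2^2+10k_1+15k_2+12\big).$$
For instance, $\kappa_{12}(\one)=2$, $\kappa_{102}(\one)=5$ and $\kappa_{012}(\one)=8$.
\end{Eg}

The theorem extends to other polynomials.
A \emph{flag} is a sequence of integers $J=(J_1\leq\cdots\leq J_n)$ with $J_i\geq i$.
For a flag $J$ we define
\begin{equation}\label{eq:piJ}
\pi_J=(\pi_{J_1-1}\cdots\pi_1)(\pi_{J_2-1}\cdots\pi_2)\cdots(\pi_{J_n-1}\cdots\pi_n),
\end{equation}
where the $i$-th factor is empty if $J_i=i$.
For the flag \eqref{eq:J}, the factors move $\alpha_n,\ldots,\alpha_1$ in turn past zeros.
So \eqref{eq:key} gives
\begin{equation}\label{eq:pad}
\kappa_{\alpha^{(k)}}=\pi_J\kappa_\alpha.
\end{equation}

\begin{Coro}\label{coro:atom}
Let $f\in\ZZ[x_1,\ldots,x_n]$ be a nonnegative combination of Demazure atoms, and let $J$ be as in \eqref{eq:J}.
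Then $(\pi_Jf)(\one)$ is a polynomial in $k_1,\ldots,k_n$ with nonnegative coefficients.
\end{Coro}

This applies to every Schubert polynomial $f=\fS_w$ with $w\in S_n$.
When $k_2=\cdots=k_n=0$, we have $\pi_J\fS_w=\fS_{1^{k_1}\times w}$ (see \cite{Mac91}), and we recover the positivity in \eqref{eq:FK}.

\begin{Eg}
It is not enough for $f$ to have nonnegative coefficients.
For $n=2$ and $f=x_2^2$, Lemma \ref{lem:det} below gives
$$(\pi_Jf)(\one)=\tfrac12(k_1+k_2+2)(k_2-k_1+1).$$
So Theorem \ref{thm:main} cannot be checked one monomial of $\kappa_\alpha$ at a time.
\end{Eg}

\subsection{Three rows}\label{subsec:three}

We now fix the positions of the parts and let their sizes vary.
For $a=(a_1,a_2,a_3)\in\ZZ_{\geq0}^3$, put
$$\lambda=(\lambda_1,\lambda_2,\lambda_3)=(a_1+a_2+a_3,\ a_2+a_3,\ a_3).$$

\begin{Th}\label{thm:three}
Fix distinct $j_1,j_2,j_3\in\{1,\ldots,M\}$.
Let $\alpha\in\ZZ_{\geq0}^M$ have the entry $\lambda_i$ at position $j_i$ for $i=1,2,3$, and zeros elsewhere.
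Then $\kappa_\alpha(\one)$ is a polynomial in $a_1,a_2,a_3$ with nonnegative coefficients.
\end{Th}

Replacing $a$ by $Na$ gives the following.

\begin{Coro}
If a composition $\alpha$ has at most three nonzero parts, then the Ehrhart polynomial $N\mapsto\kappa_{N\alpha}(\one)$ has nonnegative coefficients.
\end{Coro}

\subsection{Preparation for the proof}\label{subsec:prep}

Let $y_1,\ldots,y_n$ be a second set of variables.
For indeterminates $m_1,\ldots,m_n$, define a power series by the binomial expansion of
$$G_m=\prod_{t=1}^n(1-y_t)^{-m_t}.$$
Both theorems rest on the following expansion, which is proved in section \ref{sec:expand}.

\begin{Prop}\label{prop:expand}
We have
$$G_m=\sum_C\frac{\wt_m(C)}{\ell(C)!}\,\fS_{u(C)}(y),$$
where $C$ runs over all chains.
\end{Prop}

Here we deduce Theorem \ref{thm:main} and Corollary \ref{coro:atom} from it.
Write $v_i=y_{n+1-i}$.
For $\mu\in\ZZ_{\geq0}^n$ and a power series $g$ in $y_1,\ldots,y_n$, define
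$$\langle x^\mu,g\rangle=\text{the coefficient of $v^\mu$ in }\ g\cdot\prod_{i<j}(1-v_j/v_i).$$
Extend this linearly to $\langle f,g\rangle$ for $f\in\ZZ[x_1,\ldots,x_n]$.
This is the scalar product of Fu and Lascoux \cite{FL09}.
It takes values in the coefficient ring of $g$.
If $f$ is homogeneous of degree $d$, then $\langle f,g\rangle$ depends only on the part of $g$ of degree $d$.

The next lemma is the flagged Jacobi--Trudi formula \cite{Wa85,Mac91}.
We include the proof because $\mu$ need not be a partition.

\begin{Lem}\label{lem:det}
Let $J$ be a strictly increasing flag, and let $z_1,z_2,\ldots$ be further variables.
For $f\in\ZZ[x_1,\ldots,x_n]$,
$$(\pi_Jf)(z)=\Big\langle f,\ \prod_{i=1}^n\prod_{s=1}^{J_i}\frac1{1-z_sv_i}\Big\rangle.$$
\end{Lem}

\begin{proof}
We may take $f=x^\mu$.
Since
$$\prod_{i<j}(1-v_j/v_i)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\prod_iv_i^{\,i-\sigma(i)},$$
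the right side equals
$$\det\big[h_{\mu_i-i+j}(z_1,\ldots,z_{J_i})\big]_{i,j=1}^n.$$
Here $h_r$ is the complete homogeneous symmetric polynomial, with $h_r=0$ for $r<0$.

Suppose first that $J_i=i$ for all $i$.
Replace column $j$ by the combination
$$\sum_{r=0}^{j-1}(-1)^re_r(z_1,\ldots,z_{j-1})\cdot(\text{column }j-r)$$
of the original columns, where $e_r$ is the elementary symmetric polynomial.
The determinant is unchanged, and the $(i,j)$ entry becomes the coefficient of $v^{\mu_i-i+j}$ in
$$\prod_{s<j}(1-z_sv)\Big/\prod_{s\leq i}(1-z_sv).$$
For $j>i$ this quotient is a polynomial of degree $j-i-1$, so the entry is $0$.
For $j=i$ the entry is $z_i^{\mu_i}$.
Hence the determinant is $z^\mu$.

Next suppose that one row of such a determinant uses the variables $z_1,\ldots,z_b$, and that no other row uses exactly these variables.
The other rows are then symmetric in $z_b$ and $z_{b+1}$, and
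$$\pi_bh_r(z_1,\ldots,z_b)=h_r(z_1,\ldots,z_{b+1}).$$
So $\pi_b$ raises the bound of that row from $b$ to $b+1$.
Apply the operators in \eqref{eq:piJ} from right to left.
They raise the bound of row $n$ from $n$ to $J_n$, then that of row $n-1$ from $n-1$ to $J_{n-1}$, and so on.
While row $i$ is being raised, the earlier rows have bounds less than $i$ and the later rows have bounds greater than $J_i$.
The observation above therefore applies at every step.
\end{proof}

Lascoux's Cauchy identity \cite{La03,FL09} states that
\begin{equation}\label{eq:cauchy}
\prod_{s+t\leq n+1}\frac1{1-z_sy_t}
=\sum_{\beta\in\ZZ_{\geq0}^n}\kappa_\beta(z)A_{\bar\beta}(y)
=\sum_{\beta\in\ZZ_{\geq0}^n}A_\beta(z)\kappa_{\bar\beta}(y).
\end{equation}
The left side is the product in Lemma \ref{lem:det} for $J=(1,\ldots,n)$, and for this flag $\pi_J$ is the identity.
Taking $f=\kappa_\alpha$ and $f=A_\alpha$, and comparing coefficients, we recover the duality of Fu and Lascoux:
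\begin{equation}\label{eq:dual}
\langle\kappa_\alpha,A_{\bar\beta}\rangle=\delta_{\alpha\beta}=\langle A_\alpha,\kappa_{\bar\beta}\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{coro:atom}]
Let $J$ and $m$ be as in \eqref{eq:J}.
Setting all $z_s=1$ in Lemma \ref{lem:det} turns the product into $G_m$.
By Proposition \ref{prop:expand}, for $f$ homogeneous of degree $d$ we get
\begin{equation}\label{eq:general}
(\pi_Jf)(\one)=\langle f,G_m\rangle=\frac1{d!}\sum_{\ell(C)=d}\langle f,\fS_{u(C)}\rangle\,\wt(C).
\end{equation}
For $f=\kappa_\alpha$, the left side is $\kappa_{\alpha^{(k)}}(\one)$ by \eqref{eq:pad}, and $\langle\kappa_\alpha,\fS_u\rangle=c_\alpha(u)$ by \eqref{eq:dual}.
Together with \eqref{eq:wtk}, this proves the theorem.

For $f=A_\alpha$, the number $\langle A_\alpha,\fS_u\rangle$ is the coefficient of $\kappa_{\bar\alpha}$ in $\fS_u$, which is nonnegative.
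The corollary follows from \eqref{eq:general} by linearity.
\end{proof}

\section{Expanding the product}\label{sec:expand}

From now on, $\partial_i$ denotes the divided difference in the variables $y$:
$$\partial_ig=\frac{g-s_ig}{y_i-y_{i+1}}.$$
We use two standard facts about Schubert polynomials \cite{Mac91}.
First, $\partial_i\fS_u=\fS_{us_i}$ if $u(i)>u(i+1)$, and $\partial_i\fS_u=0$ otherwise.
Second, Monk's rule states that, for $m_t$ almost all zero,
\begin{equation}\label{eq:monk}
\Big(\sum_tm_ty_t\Big)\fS_u=\sum_{u\lessdot ut_{pq}}(m_p-m_q)\,\fS_{ut_{pq}}.
\end{equation}
This accounts for the first two terms of \eqref{eq:wt}.
The other two come from a derivation.

\subsection{A derivation}

Let
$$V=\sum_{t\geq1}y_t^2\frac{\partial}{\partial y_t}.$$
The operator $\sum_{t\leq n}(n-t)y_t-V$ is, up to conventions, the operator on padded Schubert polynomials of Gaetz and Gao \cite{GG20a}.
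The following lemma is a form of their result.
We give a direct proof of the version for $S_\infty$ that we need.

\begin{Lem}\label{lem:V}
For $u\in S_\infty$,
$$V\fS_u=\sum_{u\lessdot ut_{pq}}(\lo-\hi)\,\fS_{ut_{pq}}.$$
\end{Lem}

\begin{proof}
The derivation $V$ commutes with $s_i$.
Applying it to $(y_i-y_{i+1})\partial_ig=g-s_ig$ gives
\begin{equation}\label{eq:comm}
\partial_iV=(V+y_i+y_{i+1})\,\partial_i.
\end{equation}
For $\ell(w)=\ell(u)+1$, let $\gamma(u,w)$ be the coefficient of $\fS_w$ in $V\fS_u$.
Let $\varepsilon(u,w)=\lo-\hi$ if $u\lessdot w$, and $\varepsilon(u,w)=0$ otherwise.
We prove $\gamma=\varepsilon$ by induction on $\ell(u)$.

Choose $i$ with $w(i)>w(i+1)$, and put $w'=ws_i$.
Then $\gamma(u,w)$ is the coefficient of $\fS_{w'}$ in $\partial_iV\fS_u$.

Suppose $u(i)<u(i+1)$, which includes the base case $u=e$.
Then $\gamma(u,w)=0$ by \eqref{eq:comm}.
If $u\lessdot w$, the lifting property of the Bruhat order gives $us_i\leq w$, so $w=us_i$ and $\lo=\hi=0$.
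Thus $\varepsilon(u,w)=0$ as well.

Suppose $u(i)>u(i+1)$, and put $u'=us_i$.
By \eqref{eq:comm} and induction,
$$\gamma(u,w)=\varepsilon(u',w')+\eta,$$
where $\eta$ is the coefficient of $\fS_{w'}$ in $(y_i+y_{i+1})\fS_{u'}$.
The element $u^{-1}w$ is a transposition if and only if its conjugate $u'^{-1}w'$ is.
So $u\lessdot w$ if and only if $u'\lessdot w'$, and if neither holds then all terms vanish.

Otherwise write $w=ut_{pq}$.
We have $(p,q)\neq(i,i+1)$ because $u(i)>u(i+1)$.
The cover $u'\lessdot w'$ exchanges the same two values, at the positions $s_i(p)<s_i(q)$.
By \eqref{eq:monk}, $\eta=1$ if $p\in\{i,i+1\}$, $\eta=-1$ if $q\in\{i,i+1\}$, and $\eta=0$ otherwise.
In the last case the same values lie between the two positions in $u$ and in $u'$, so $\varepsilon(u,w)=\varepsilon(u',w')$.
In the remaining cases exactly one of $u,u'$ has one extra value between the two positions:
$$\begin{array}{llllc}\hline
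\text{case} & \text{occurs in} & \text{extra value} & \text{kind} & \varepsilon(u,w)-\varepsilon(u',w')\\\hline
p=i & u & u(i+1)<u(i)=u(p) & \text{low} & 1\\
p=i+1 & u' & u(i)=w(i)>w(i+1)=u(q) & \text{high} & 1\\
q=i+1 & u & u(i)>u(i+1)=u(q) & \text{high} & -1\\
q=i & u' & u(i+1)=w(i+1)<w(i)=u(p) & \text{low} & -1\\\hline
\end{array}$$
In every case the difference equals $\eta$, so $\gamma(u,w)=\varepsilon(u,w)$.
\end{proof}

\subsection{The product}

\begin{proof}[Proof of Proposition \ref{prop:expand}]
For each $t\leq n$, we have $(y_t-y_t^2)\,\partial G_m/\partial y_t=m_ty_tG_m$.
Summing over $t$ gives
$$\sum_ty_t\frac{\partial G_m}{\partial y_t}=DG_m,\qquad\text{where }D=\sum_{t=1}^nm_ty_t+V.$$
The operator $D$ raises degrees by one.
So the homogeneous parts of $G_m$ satisfy $d\,G_{m,d}=DG_{m,d-1}$, and
$$G_{m,d}=\frac1{d!}D^d(1).$$
By \eqref{eq:monk} and Lemma \ref{lem:V},
$$D\fS_u=\sum_{u\lessdot ut_{pq}}(m_p-m_q+\lo-\hi)\,\fS_{ut_{pq}}.$$
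If $u\in S^{(n)}$ and $p>n$, then a cover has $q=p+1$ and its coefficient is $0$.
So only covers with $p\leq n$ contribute, and these stay in $S^{(n)}$.
Iterating from $\fS_e=1$ gives the proposition.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.
In \eqref{eq:wtk} every weight has constant term at least $1$.
That leaves one unit to spare, and we record the stronger statement for use in the next section.

Let $\mathcal P$ be the set of power series in finitely many of the $y_t$ whose Schubert expansions have all coefficients in $\QQ_{\geq0}[a_1,a_2,a_3]$.
This set is closed under each $\partial_i$.
It is closed under products, since the structure constants of Schubert polynomials are nonnegative \cite{Mac91}.
The constant term of an element of $\mathcal P$ lies in $\QQ_{\geq0}[a_1,a_2,a_3]$.
Put $\Lambda_0=1$ and
$$\Lambda_j=\prod_{t\leq j}(1-y_t)^{-1}=\sum_{r\geq0}h_r(y_1,\ldots,y_j).$$
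Each $h_r(y_1,\ldots,y_j)$ is a Schubert polynomial, so $\Lambda_j\in\mathcal P$.

\begin{Lem}\label{lem:spare}
Let $b_1,\ldots,b_n\in\{0,a_1,a_2,a_3\}$ and $1\leq j\leq n$.
Then
$$\Lambda_j^{-1}\prod_{t=1}^n\Lambda_t^{b_t+1}\in\mathcal P,\qquad\text{and hence}\qquad\prod_{t=1}^n\Lambda_t^{b_t+1}\in\mathcal P.$$
\end{Lem}

\begin{proof}
The first series is $G_m$ with $m_p=\sum_{t=p}^n(b_t+1-\delta_{tj})$.
For a cover with $p\leq n$, put $r=\min(q-1,n)$.
Then
$$m_p-m_q=\sum_{t=p}^{r}(b_t+1-\delta_{tj}).$$
The constant term of this sum is at least $r-p$, and $r-p\geq\hi$ by \eqref{eq:hi}.
So every weight \eqref{eq:wt} has nonnegative coefficients, and Proposition \ref{prop:expand} applies.
\end{proof}

\section{Proof of the three-row theorem}\label{sec:three}

\subsection{A change of variables}

Substitute $x_t=(1-y_t)^{-1}$.
Then $\Lambda_j=x_1\cdots x_j$, and evaluating at $x=\one$ means taking the constant term in $y$.
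Since $x_i-x_{i+1}=x_ix_{i+1}(y_i-y_{i+1})$, we have
$$\pi_if=(x_ix_{i+1})^{-1}\partial_i(x_if).$$
Multiplication by $\Lambda_j$ commutes with $\partial_i$ whenever $i\neq j$.
So, as operators,
\begin{equation}\label{eq:conj}
\pi_i=\Lambda_{i+1}^{-1}\,\partial_i\,\Lambda_i.
\end{equation}
For a flag $J$, let $\partial_J$ be the product \eqref{eq:piJ} with each $\pi_i$ replaced by $\partial_i$.

\begin{Lem}\label{lem:ct}
For any flag $J=(J_1\leq\cdots\leq J_n)$ and any polynomial $f$, the number $(\pi_Jf)(\one)$ is the constant term of $\partial_J(\Lambda_1\cdots\Lambda_nf)$.
\end{Lem}

\begin{proof}
By \eqref{eq:conj}, the $i$-th factor of $\pi_J$ telescopes to $\Lambda_{J_i}^{-1}\partial_{J_i-1}\cdots\partial_i\Lambda_i$.
The factors to its left involve only divided differences with indices less than $J_i$.
The factors to its right involve only indices greater than $i$.
We can therefore move $\Lambda_{J_i}^{-1}$ to the far left and $\Lambda_i$ to the far right, which gives
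$$\pi_Jf=(\Lambda_{J_1}\cdots\Lambda_{J_n})^{-1}\,\partial_J(\Lambda_1\cdots\Lambda_nf).$$
The prefactor has constant term $1$.
\end{proof}

\subsection{The six orders}

We keep the notation of Theorem \ref{thm:three}.
Let $J$ be the increasing rearrangement of $(j_1,j_2,j_3)$, and put
$$X=x^\lambda=\Lambda_1^{a_1}\Lambda_2^{a_2}\Lambda_3^{a_3}.$$
By \eqref{eq:key}, $\kappa_\alpha=\pi_JTX$, where
$$T\in\{1,\ \pi_1,\ \pi_2,\ \pi_1\pi_2,\ \pi_2\pi_1,\ \pi_1\pi_2\pi_1\}$$
depends only on the relative order of $j_1,j_2,j_3$.
Regard the $a_i$ as indeterminates, and let $T$ act on power series by \eqref{eq:conj}.
By Lemma \ref{lem:ct}, it suffices to show that
$$F=\Lambda_1\Lambda_2\Lambda_3\cdot TX$$
lies in $\mathcal P$.
For the first five operators, \eqref{eq:conj} gives the following.
$$\begin{array}{ll}\hline
T & F\\\hline
1 & \Lambda_3\cdot[\Lambda_1\Lambda_2X]\\
\pi_1 & \Lambda_1\cdot\partial_1[\Lambda_1\Lambda_3X]\\
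\pi_2 & \Lambda_2\cdot\partial_2[\Lambda_1\Lambda_2X]\\
\pi_1\pi_2 & \Lambda_1\cdot\partial_1\partial_2[\Lambda_1\Lambda_2X]\\
\pi_2\pi_1 & [\Lambda_1\Lambda_2\Lambda_3^{a_3}]\cdot\partial_2\partial_1[\Lambda_1^{a_1+1}\Lambda_2^{a_2}]\\\hline
\end{array}$$
In the last line we used that $\Lambda_3$ commutes with $\partial_1$ and $\partial_2$.

Every bracketed series lies in $\mathcal P$ by Lemma \ref{lem:spare}.
We take $(n,j)=(3,2)$ for $\Lambda_1\Lambda_3X$, $(n,j)=(2,2)$ for $\Lambda_1^{a_1+1}\Lambda_2^{a_2}$, and $(n,j)=(3,3)$ for the others.
Hence $F\in\mathcal P$ in these five cases.

\begin{Eg}
Let $M=3$ and $(j_1,j_2,j_3)=(3,1,2)$, so that $T=\pi_2\pi_1$ and $\partial_J=1$.
By the last line of the table, $\kappa_\alpha(\one)$ is the coefficient of $\fS_{312}$ in $G_m$, where $m=(a_1+a_2+1,a_2)$.
The chains $e\lessdot213\lessdot312$ and $e\lessdot132\lessdot312$ give
$$\kappa_\alpha(\one)=\tfrac12\big((a_1+1)(a_1+a_2+2)+a_2(a_1+1)\big)=\tfrac12(a_1+1)(a_1+2a_2+2).$$
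\end{Eg}

There remains $T=\pi_1\pi_2\pi_1$, that is, $j_1>j_2>j_3$.
This case is dual to a flagged Schur polynomial, so it belongs to the setting of \cite{JM}.
We give a proof for completeness.

The map
$$f\longmapsto(x_1\cdots x_M)^{\lambda_1}f(x_M^{-1},\ldots,x_1^{-1})$$
intertwines $\pi_i$ with $\pi_{M-i}$, and it takes monomials with weakly decreasing exponents to monomials of the same kind.
So it takes $\kappa_\alpha$ to $\kappa_{\alpha'}$, where
$$\alpha'=(\lambda_1-\alpha_M,\ldots,\lambda_1-\alpha_1).$$
In particular, $\kappa_\alpha(\one)=\kappa_{\alpha'}(\one)$.

The composition $\alpha'$ has the entries $0$, $a_1$, $a_1+a_2$ at the positions
$$M+1-j_1<M+1-j_2<M+1-j_3.$$
It has the entry $\lambda_1$ at each of the remaining positions $K_1<\cdots<K_{M-3}$.
Its decreasing rearrangement $\lambda'$ satisfies
$$x^{\lambda'}=\Lambda_{M-3}^{a_3}\Lambda_{M-2}^{a_2}\Lambda_{M-1}^{a_1}.$$
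Consider the flag $J'=(K_1,\ldots,K_{M-3},M,M,M)$.
By \eqref{eq:key}, the last three factors of $\pi_{J'}$ reverse the last three entries of $\lambda'$.
The other factors then move the entries $\lambda_1$ to the positions $K_i$.
Hence $\kappa_{\alpha'}=\pi_{J'}x^{\lambda'}$.

By Lemma \ref{lem:ct}, $\kappa_{\alpha'}(\one)$ is the constant term of $\partial_{J'}(\Lambda_1\cdots\Lambda_Mx^{\lambda'})$.
This series lies in $\mathcal P$ by Lemma \ref{lem:spare} with $n=M$, which finishes the proof of Theorem \ref{thm:three}.

\end{document}
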